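\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Long-range order and the Meissner effect]
{Off-diagonal long-range order implies the Meissner effect
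for the Pauli-Fierz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For charged particles coupled to the quantized radiation field at positive
temperature, we bound the size of the condensate by the number of particles
around which the macroscopic magnetic field vanishes. In particular, the mixed
phase of a type-II superconductor has no off-diagonal long-range order in the
Coulomb gauge.
\end{abstract}

\section{Introduction}

Off-diagonal long-range order (ODLRO) is the standard microscopic criterion for
superconductivity \cite{PO,Yang}, and it is natural to ask whether it forces
the magnetic field out of the sample. Sewell \cite{Sewell} and Nieh, Su and
Zhao \cite{NSZ} showed that it excludes a uniform field. Their arguments treat
the field as a given classical function and rely on covariance under
translations. They do not apply to the mixed phase of a type-II superconductor,
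where the field is generated by the currents and translation symmetry is
broken. Arguments of this kind do in fact allow vortex lattices \cite{RS}, and
in Abrikosov's mean-field theory ODLRO coexists with a nonzero induction.

Whether this coexistence survives thermal fluctuations has been disputed, on
the basis of harmonic expansions around the vortex lattice. Following Maki and
Takayama \cite{MT}, Moore \cite{Moore1} argued that shear motions of the flux
lines destroy the order. Houghton, Pelcovits and Sudb\o\ \cite{HPS} reached the
opposite conclusion. Moore \cite{Moore2} then predicted that the lower critical
dimension is four when the magnetic field fluctuates, and three when it is held
rigid. We know of no proof with a fluctuating field. The Mermin-Wagner argument
of \cite{Spod} concerns the lowest Landau level of a prescribed field. The
decay estimate of Tada and Koma \cite{TK} concerns lattice models with a
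gauge-fixing term in the Hamiltonian, and does not involve the induction. With
an exact gauge condition, a fluctuating field is in itself no obstacle to
long-range order in three dimensions \cite{KK}.

Here we prove that in nonrelativistic QED a condensate can only live where the
macroscopic magnetic field is zero. The result holds for bosons and for fermion
pairs, for all values of the charge, of the applied field and of the positive
temperature. We assume neither homogeneity of the state nor the existence of a
vortex lattice.

The proof compares the Gibbs state with trial states obtained by a slowly
varying displacement, as in \cite{Mermin,FP}. We rotate a thick spherical shell
of radius $R$, matter and field together, by the angle $t/R^2$. A charge $e$ at
the centre contributes $eR^2B/3$ to the angular momentum of the field in the
shell, so its phase changes by $etB/3$. The cost in free energy tends to zero
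as $R\to\infty$. The main difficulty is that the ultraviolet cutoff does not
follow the deformation. This produces an error which the energy does not
control. We reduce it by a correction equal to the gradient of the displacement
times a function of the photon momentum with a shifted denominator. A
correction of this form was used by Barbaroux, Linde and Vugalter \cite{BLV} in
trial functions for enhanced binding.

We do not prove that a Meissner phase or a mixed phase occurs for given values
of the parameters. Our error terms are small powers of $R$, whereas exponential
decay is expected in the mixed phase. The order parameter is the usual one in
the Coulomb gauge, and we make no claim about other definitions of the phase.

\section{Definitions and main result}

We put $\hbar=c=1$. The particles are confined to $\Omega=(0,L)^3$, with
$L\in\mathbb N$, by Dirichlet conditions. The field lives on the torus
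$\T=\R^3/2L\Z^3$, so the sample is surrounded by vacuum. Functions and measures
on $\T$ are identified with periodic ones on $\R^3$. For fields, $\|\cdot\|$
and $(\cdot,\cdot)$ refer to $L^2(\T)$.

There are finitely many species of particles. Each consists of spinless bosons
or of spin one half fermions, and has a density between two fixed positive
constants. The particle $j\in\{1,\dots,N\}$ has mass $m_j$ and charge $e_j$. A
uniform background, possibly zero, makes the charge distribution
$$
 \nu=\sum_j e_j\delta_{x_j}+e_{\rm b}\mathbf 1_\Omega
$$
neutral.

The ultraviolet cutoff is $\varphi(k)=\exp(-k^2/(\Lambda^2-k^2))$ for
$|k|<\Lambda$, and $\varphi(k)=0$ otherwise. A function of $k$ and the
corresponding Fourier multiplier are denoted by the same letter. We only use
that $\varphi\geq0$ is smooth, radial and supported in $|k|\le\Lambda$, that
$\varphi(0)=1$, and that
\begin{equation}\label{flat}
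 |\partial^\alpha\varphi|\le C_{\alpha,\eps}\,\varphi^{1-\eps}
 \qquad\text{for all $\alpha$ and all $0<\eps<1$.}
\end{equation}

Let $\cW$ be the space of real vector fields on $\T$ with Fourier support in
$|k|\le2\Lambda$. The remaining modes are decoupled from the particles, and we
omit them. Let $\cV\subset\cW$ consist of the divergence-free fields of mean
zero. We use the Schr\"odinger representation for the photons, so the Hilbert
space is $L^2(\cV;\mathfrak H^{\rm part})$, where $\mathfrak H^{\rm part}$ is
the space of the particles. Given an applied field $B_0\in\R^3$, we set, for
$a\in\cV$,
$$
 B=B_0+\curl a,\qquad A(z)=\tfrac12B_0\times z+\varphi a(z),\qquad
 \pi_j=-i\nabla_j-e_jA(x_j).
$$
A vector field $F$ on $\T$ with mean $\bar F$ splits as
$F=F^\perp+\nabla\gamma_F$, where
$$
 \gamma_F(z)=\Delta^{-1}\dv F(z)+\bar F\cdot z .
$$
The electric field is the $\cW$-valued operator defined by
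\begin{equation}\label{defE}
 (E,F)=i\partial_{F^\perp}-\int_\Omega\gamma_{\varphi F}\dd\nu,\qquad F\in\cW,
\end{equation}
where $\partial_{F^\perp}$ is a directional derivative in $a$. It satisfies
Gauss's law $\dv E=\varphi\nu$.

The Pauli-Fierz Hamiltonian is the operator associated with the closure of the
quadratic form
\begin{equation}\label{H}
\begin{split}
 H={}&\sum_j\frac{\pi_j^2-e_j\,\sigma_j\cdot\varphi B(x_j)}{2m_j}
 +\frac{\|E\|^2+\|B\|^2}2\\
 &+\sum_{i<j}v_{ij}(x_i-x_j)+\sum_jU(x_j)
\end{split}
\end{equation}
on smooth functions of compact support. Here $\sigma_j$ is the vector of Pauli
matrices for a fermion and is zero for a boson. Up to a constant, the second
term is the sum of the photon energy, the periodic Coulomb energy of
$\varphi\nu$, and the energy $|\int_\Omega z\dd\nu|^2/2|\T|$ of the constant
mode of $E$. The measurable potential $U$, with $|U|\le1$, is a weak symmetry
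breaking field. It may be used to pin a vortex lattice.

The pair potentials $v_{ij}(z)=v_{ji}(-z)$ depend only on the species and are
$C^2$ away from the origin. Let
$$
 \omega(z)=(1+|z|^2)^{-2},\qquad \varpi(z)=|z|^{-\iota}\omega(z),
$$
with a fixed $\iota\in\{0,1\}$. We assume that, for some $c>0$ and all
configurations,
\begin{equation}\label{V}
\begin{gathered}
 |z|^l|\nabla^lv_{ij}(z)|\le C\varpi(z)\qquad(l=0,1,2),\\
 \sum_{i<j}v_{ij}(x_i-x_j)\ge c\sum_{i<j}\varpi(x_i-x_j)-CN .
\end{gathered}
\end{equation}
The second condition is superstability in the sense of Ruelle \cite{Ruelle},
and it allows attractive parts. For one species, the choice
$\hat v=e^2(1-\varphi^2)/k^2$ restores the Coulomb repulsion of point charges.
It satisfies \eqref{V} with $\iota=1$, being a Yukawa potential of mass
$\Lambda$ plus a bounded function of positive type. Point charges of both signs
are not covered.

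We fix $0<\beta<\infty$ and write $\rho=e^{-\beta H}/\Tr e^{-\beta H}$ and
$\la O\ra=\Tr O\rho$. The macroscopic magnetic field at scale $R$ is the ball
average
$$
 B_R(x)=\frac{3}{4\pi R^3}\int_{|z-x|<R}\varphi B(z)\dd z .
$$

To define the condensate, we select a species of charge $e\ne0$, with
annihilation operator $\psi$. For bosons we put $\kappa=1$ and
$\Psi(f)=\psi(f)$. For fermions we put $\kappa=2$ and
$$
 \Psi(f)=2^{-1/2}\int\overline{f(z_1,z_2)}\,\psi(z_2)\psi(z_1)\dd z_1\dd z_2,
$$
with spin sums understood. Pair functions are antisymmetric and are supported
in $|z_1-z_2|\le d$, where $d\ge1$ is arbitrary but fixed. Let $N_D$ be the
number of particles of this species in a set $D$. If $f$ is normalized and
supported in $D^\kappa$, then
\begin{equation}\label{yang}
 \Psi(f)^*\Psi(f)\le N_D,\qquad \Psi(f)\Psi(f)^*\le N_D+2 .
\end{equation}
For fermions this is Yang's bound \cite{Yang}.

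Let the integer $\ell$ divide $L$, and cut $\Omega$ into cubes $Q$ of side
$\ell$. The size of the condensate at scale $\ell$ is
$$
 N_0(\ell)=\sum_Q\ \sup\big\{\la\Psi(f)^*\Psi(f)\ra:\ \|f\|=1,\
 \supp f\subset Q^\kappa\big\}.
$$
Thus $N_0(L)$ is the largest eigenvalue used by Penrose, Onsager and Yang, for
pairs of size at most $d$. Taking $L\to\infty$ first and then $\ell\to\infty$
measures ODLRO in the thermodynamic limit. Finally, let $N_{R,b}$ be the number
of particles of the selected species with $|B_R(x_j)|\le b$.

Constants $C$, $c$, $R_0$ may depend on $\beta$, $B_0$, $\Lambda$, $d$, the
masses, charges and pair potentials, and the bounds on the densities. They do
not depend on $L$, $R$ or $U$. We can now state the main result.

\begin{theorem}\label{main}
Let $R\ge R_0$, $\ell\ge R^3$ and $\|U\|_\infty\le R^{-4}$. Then for all
$0<b\le1$,
$$
 N_0(\ell)\le\la N_{R,b}\ra+C\,b^{-1/2}R^{-1/22}L^3 .
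$$
\end{theorem}

\begin{remark}\rm
Let $L$ and $\ell$ run through powers of two, and let $\|U\|_\infty\to0$ as
$L\to\infty$. Then, for every $b>0$,
$$
 \limsup_{\ell\to\infty}\limsup_{L\to\infty}\frac{N_0(\ell)}{L^3}
 \le\liminf_{R\to\infty}\limsup_{L\to\infty}\frac{\la N_{R,b}\ra}{L^3}.
$$
The same bound holds for $N_0(L)$, and also if $U$ is removed only after
$L\to\infty$. Hence ODLRO implies that the field is expelled around a positive
fraction of the particles, and the condensate density is a lower bound on their
density. In a mixed phase the macroscopic induction stays away from zero, so
the right side vanishes for small $b$ and there is no ODLRO.
\end{remark}

Theorem~\ref{main} follows from a pointwise estimate, which also covers
correlations along the flux lines. Let $\Omega_*$ be the set of centres of the
$L^3$ unit cells of $\Omega$. For $x\in\Omega_*$, let
$$
 D_x=\{z\in\Omega:|z-x|<2d\},\qquad \mu_x=\la(N_{D_x}+2)^2\ra^{1/2}.
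$$

\begin{theorem}\label{local}
Let $R_0\le R\le L$ and $\|U\|_\infty\le R^{-4}$. There are numbers $\cE_x>0$
with
\begin{equation}\label{sum}
 \sum_{x\in\Omega_*}(\cE_x+\mu_x^2)\le CL^3
\end{equation}
and with the following property. Let $x,y\in\Omega_*$ satisfy
$\dist(x,\partial\Omega)>R$ and $|x-y|\ge R^2$. Let $f,g$ be normalized and
supported in $D_x^\kappa$ and $D_y^\kappa$, respectively. Then for all
$\tau\in\R^3$,
$$
 \big|\la\Psi(g)^*(1-e^{i\tau\cdot B_R(x)})\Psi(f)\ra\big|
 \le C(1+|\tau|)R^{-1/11}(\cE_x\mu_x\mu_y)^{1/2}.
$$
\end{theorem}

\section{Proof of the main theorem}

We first bound the energy of the Gibbs state. We then construct the trial
states, and compute their energy and the phase they give to a charge. Estimates
containing $\eps$ hold for every small $\eps>0$, with constants depending on
$\eps$.

\subsection{Properties of the Gibbs state}

We define a smoothed particle density by
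$$
 n(z)=1+\sum_j\sum_{\lambda\in2L\Z^3}\omega(z-x_j+\lambda).
$$
For a weight $w>0$ on $\T$, we define the positive quadratic form
\begin{equation}\label{K}
\begin{split}
 \cK_w={}&\sum_j\pi_j\cdot w(x_j)\pi_j+\int_\T w\,(|E|^2+|B|^2+n^2)\\
 &+\sum_{i\ne j}w(x_i)\varpi(x_i-x_j).
\end{split}
\end{equation}

\begin{lemma}\label{apriori}
We have $c\cK_1-CL^3\le H\le C\cK_1$ and $\la\cK_1\ra\le CL^3$.
\end{lemma}

\begin{proof}
By Young's inequality, $\int n^2$ is bounded by a constant times $L^3$ plus the
sum of the squared occupation numbers of the unit cells. Hence
$$
 \int n^2\le CL^3+C\sum_{i<j}\varpi(x_i-x_j).
$$
Moreover $\sum_j|\varphi B(x_j)|\le C\int n|B|\le C\int(n^2+|B|^2)$. This gives
the upper bound on $H$. Each term of the first sum in \eqref{H} is nonnegative,
since its numerator is $\pi_j^2$ or $(\sigma_j\cdot\pi_j)^2$. Keeping only a
small fraction of this sum and using \eqref{V}, we obtain the lower bound.

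Let $Z(\beta)=\Tr e^{-\beta H}$. We have
$\cK_1\ge\sum_j\pi_j^2-\Delta_a+\|\curl a\|^2$, and the right side is a
magnetic Schr\"odinger operator on $\Omega^N\times\cV$. By the diamagnetic
inequality, its heat kernel is bounded in modulus by the one with $A=0$.
Therefore $Z(\beta/2)$ is at most $e^{CL^3}$ times a product of partition
functions of free Bose gases and of the free modes in $\cV$. Each of these is
at most $e^{CL^3}$; for the modes this holds because $\log|k|$ is locally
integrable. So $Z(\beta/2)\le e^{CL^3}$.

For a lower bound on $Z(\beta)$ we use one trial function. For each species,
cut $\Omega$ into boxes of equal volume with sides of order one, one box per
particle. Put the particle $j$ in the Dirichlet ground state of its box, with
centre $c_j$, multiplied by $\exp(\frac i2e_j(B_0\times c_j)\cdot x_j)$, and
symmetrize or antisymmetrize. Put the field in the normalized state
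proportional to $e^{-\|a\|^2/2}$. Then $n\le C$, and $|\varphi a(z)|^2$ has
bounded expectation. Comparing each particle with a uniform charge in its box
gives
$$
 \Big|\int_\Omega\gamma_{\varphi F}\dd\nu\Big|
 \le C\sum_{\rm boxes}\sup_{\rm box}|\varphi\nabla\gamma_F|\le CL^{3/2}\|F\|.
$$
So the longitudinal part of $\|E\|^2$ is at most $CL^3$. The other terms of
$\cK_1$ also have expectation at most $CL^3$, and $Z(\beta)\ge e^{-CL^3}$. By
Jensen's inequality,
$\la H\ra\le\frac2\beta\log(Z(\beta/2)/Z(\beta))\le CL^3$.
\end{proof}

For $x\in\Omega_*$ we choose the weight
$$
 w(z)=\sum_{\lambda\in2L\Z^3}\omega\big((z-x+\lambda)/R\big).
$$
It satisfies
\begin{equation}\label{w}
 w\le C,\qquad|\nabla w|\le Cw/R,\qquad w(z)\le Cw(z')(1+|z-z'|)^4,
\end{equation}
and $w\ge c$ for $|z-x|\le2R$. We write $\cK=\cK_w$ and set
$$
 \cE_x=R^{-3}\la\cK\ra,\qquad X=\int_\T wn^2,\qquad
 \cB_x^2=R^{-3}\int_\T w|B|^2 .
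$$
The sum of the weights over $x\in\Omega_*$ is at most $CR^3$, and
$N_{D_x}\le Cn$ on the cell of $x$. Hence Lemma~\ref{apriori} implies
\eqref{sum}. We also note that $\cE_x\ge c$, that $\la\cB_x^2\ra\le\cE_x$, and
that
\begin{equation}\label{ball}
 \int_{|z-x|<2R}|\varphi B|^2\le CR^3\cB_x^2 .
\end{equation}

\subsection{Construction of the trial states}

Until the end of Section~\ref{seclocal}, we fix $x$ and $y$ as in
Theorem~\ref{local}, and a unit vector $\hat\tau$. Let $r=R^{4/5}$. Choose
$\eta\in C_c^\infty((r,R))$ with $\eta=1$ on $[2r,R-r]$ and
$|\eta^{(l)}|\le C_lr^{-l}$. The displacement field is
$$
 u(z)=R^{-2}\eta(|z-x|)\ \hat\tau\times(z-x),
$$
extended periodically. It is divergence free, has mean zero, and is supported
inside the sample, away from $D_x$ and $D_y$. It satisfies
$|\partial^\alpha u|\le C_\alpha r^{-1-|\alpha|}$.

Let $\chi(k)$ be real, radial, smooth, supported in $|k|<2\Lambda$, and equal
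to one for $|k|\le\Lambda$. We define
\begin{equation}\label{T}
\begin{gathered}
 \cT F=\chi(u\times\chi F)+\cT_1F,\qquad
 \cT_1F=\sum_{l=1}^3\vartheta_l(\partial_lu\times\chi F),\\
 \vartheta_l(k)=\frac{i\,\partial_l\varphi(k)}{\varphi(k)+r^{-1}} .
\end{gathered}
\end{equation}
The operator $\cT$ is real and maps into $\cW$. Its first term drags the
magnetic field along $u$. The term $\cT_1$ is the correction mentioned in the
introduction. By \eqref{flat}, every derivative of $\vartheta_l$ is bounded by
$Cr^\eps$.

The generator of the deformation is
\begin{equation}\label{J}
\begin{split}
 J&=\sum_ju(x_j)\cdot\pi_j-e_{\rm b}\int_\Omega u\cdot A-(E,\cT B)\\
 &=-iY\cdot\nabla+\int_\Omega(\gamma_{\varphi\cT B}-u\cdot A)\dd\nu .
\end{split}
\end{equation}
Here $Y$ is the vector field on $\Omega^N\times\cV$ given by
$$
 \dot x_j=u(x_j),\qquad \dot a=(\cT B)^\perp .
$$
It is complete. It is also divergence free, because the diagonal Fourier blocks
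of $\cT$ are proportional to the means of $u$ and $\partial_lu$, which vanish.
So there is no ordering ambiguity in \eqref{J}. The unitary operator $e^{itJ}$
is composition with the flow of $Y$, followed by multiplication by a phase. The
phase is the last term of \eqref{J} integrated along the flow. In particular,
$e^{itJ}$ preserves the statistics and maps $C_c^\infty$ to itself.

To compute commutators with $J$ we use an elementary symbolic calculus. Let
$\cS^p$ be the class of operators $KF(z)=\sum_ke^{ikz}q(z,k)\hat F(k)$ whose
matrix-valued symbols, defined for all $k\in\R^3$, satisfy
$$
 |\partial_z^\alpha\partial_k^{\alpha'}q(z,k)|
 \le C_{\alpha,\alpha',m,\eps}\,r^{-p-|\alpha|+\eps}\,w(z)^2(1+|k|)^{-m}
$$
for all $\alpha,\alpha',m,\eps$. By \eqref{w}, the kernel of $K\in\cS^p$ on
$\R^3$ is bounded by $Cr^{-p+\eps}w(z)w(z')\omega(z-z')$. Consequently
\begin{equation}\label{kernel}
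\begin{gathered}
 |KF|\le Cr^{-p+\eps}\,w\,\big(\omega*(w|F|)\big),\qquad
 |K\nu|\le Cr^{-p+\eps}\,wn,\\
 \|w^{-1/2}KF\|\le Cr^{-p+\eps}\|w^{1/2}F\| .
\end{gathered}
\end{equation}

The operators we meet are sums of products of the multipliers $\varphi$,
$\chi$, $\vartheta_l$, of derivatives, of constant matrices, and of functions
$\partial^\alpha u$. We give $\partial^\alpha u$ the order $1+|\alpha|$ and the
other factors the order zero. A product of total order $p$ belongs to $\cS^p$
if it contains at least one multiplier and one factor $\partial^\alpha u$.
Symbols of orders $p_1$ and $p_2$ compose according to
\begin{equation}\label{comp}
 \sum_{|\alpha|<m}\frac{(-i)^{|\alpha|}}{\alpha!}\,
 \partial_k^\alpha q_1\,\partial_z^\alpha q_2\quad\bmod\ \cS^{p_1+p_2+m}.
\end{equation}
To see both facts, write kernels as functions of $z$ and $\zeta=z-z'$. The
kernel of a product is
$\int K_1(z,\zeta')K_2(z-\zeta',\zeta-\zeta')\dd\zeta'$. Expand $K_2$ by
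Taylor's formula in its first argument and use \eqref{w}. We call a sum of
products \emph{inner} if each product contains the factor $\varphi$.

The operator $\cM=\chi(u\cdot\nabla)\chi\in\cS^1$ is antisymmetric. Modulo
$\cS^2$ it has the scalar symbol $i\chi^2u\cdot k$.

\begin{lemma}\label{calc}
i) If $K\in\cS^p$, then $[\cM,K]\in\cS^{p+2}$.

ii) Let $K\in\cS^p$ be inner, or let $K=\varphi$ and $p=0$. Then
$(u\cdot\nabla)K-K\cM$ and $\cM K-K(u\cdot\nabla)$ are inner and belong to
$\cS^{p+2}$.
\end{lemma}

\begin{proof}
Let $q$ be the symbol of $K$. Modulo $\cS^{p+2}$, the symbol in i) is zero, and
those in ii) are $\pm i(u\cdot k)(1-\chi^2)q$. If $K$ is inner, each term of
the expansion of $q$ given by \eqref{comp} contains $\varphi$ or one of its
derivatives. Such terms are annihilated by $1-\chi^2$.
\end{proof}

We write $\delta O=i[J,O]$. This is a derivation, and $\delta x_j=u(x_j)$ and
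$\delta\nu=-u\cdot\nabla\nu$.

\begin{lemma}\label{comm}
There are $K_1,K_2,K_3\in\cS^2$ and $K_4\in\cS^3$, with $K_3$ and $K_4$ inner,
such that
\begin{gather*}
 \delta B=(-\cM+K_1)B,\qquad \delta E=(-\cM+K_2)E+K_3\nu,\\
 \delta\pi_j^l=-\partial_lu(x_j)\cdot\pi_j+e_j(K_4B)^l(x_j).
\end{gather*}
\end{lemma}

\begin{proof}
The components of $E$ commute with each other and with the positions. By
\eqref{defE}, for $F\in\cW$,
\begin{gather*}
 [(E,F),B]=i\curl F,\qquad[(E,F),\pi_j]=-ie_j\,\varphi F(x_j),\\
 [\pi_j^l,\pi_j^{l'}]=ie_j\sum_{l''}\epsilon_{ll'l''}(\varphi B)^{l''}(x_j).
\end{gather*}
Inserting these relations in \eqref{J} gives
$$
 \delta B=\curl\cT B,\qquad \delta E=-\varphi(u\nu)-\curl\cT^*E,
$$
and the formula for $\delta\pi_j$ with $K_4=(u\times)\varphi-\varphi\cT$. The
background term of $J$ supplies the background part of $\varphi(u\nu)$. Here we
use that $u$ is orthogonal to gradients on $\Omega$.

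Next we use $\curl(u\times F)=(F\cdot\nabla)u-(u\cdot\nabla)F+u\dv F$, together
with $\dv B=0$ and $\dv\chi E=\varphi\nu$. Let $K_0F=\chi((\chi F\cdot\nabla)u)$.
We obtain the stated formulas with
$$
 K_1=K_0+\curl\cT_1,\qquad K_2=K_0-\curl\cT_1^*,\qquad
 K_3=\chi u\varphi-\varphi u .
$$
The first two are of order two. So is the third, since its terms of order one
cancel. Finally, by \eqref{comp} and \eqref{T}, the symbol of $K_4$ modulo
$\cS^3$ is
$$
 \sum_l(i\partial_l\varphi-\varphi\vartheta_l)\,\partial_lu\times{}
 =r^{-1}\sum_l\vartheta_l\,\partial_lu\times{},
$$
which itself belongs to $\cS^3$.
\end{proof}

Without $\cT_1$, the operator $K_4$ would only be of order two. The extra
factor $r^{-1}$ is needed in \eqref{cubic} below.

\subsection{Energy of the trial states}

For a vector $\Phi$, we write $\Phi_t=e^{-itJ}\Phi$, and $O[\Phi]$ for the
value of a quadratic form $O$ on $\Phi$.

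\begin{proposition}\label{energy}
Let $\Phi\in C_c^\infty$ be supported in $\{X\le2r^4\}$, and let
$|t|\le r^{1/2}$. Then
$$
 H[\Phi_t]+H[\Phi_{-t}]-2H[\Phi]\le C(1+t^2)\,r^{-4+\eps}\,\cK[\Phi].
$$
\end{proposition}

\begin{proof}
Since $|\nabla u|\le Cr^{-2}$ and $|z||\nabla\omega(z)|\le4\omega(z)$, we have
$|\delta n+u\cdot\nabla n|\le Cr^{-2}n$. With $\dv u=0$ and \eqref{w}, this
gives $|\delta X|\le Cr^{-2}X$. So $\Phi_t$ is supported in $\{X\le3r^4\}$ if
$R_0$ is large. The function $\log(wn^2)$ has bounded gradient, hence
$wn^2\le CX$ pointwise. Therefore
\begin{equation}\label{good}
 wn\le Cr^2\qquad\text{if }X\le3r^4 .
\end{equation}
Let $H_0$ be $H$ without the potential $U$. We claim that, for every
$\Phi'\in C_c^\infty$ supported in $\{X\le3r^4\}$,
\begin{equation}\label{claim}
 |(\delta^2H_0)[\Phi']|\le Cr^{-4+\eps}\cK[\Phi'],\qquad
 |(\delta\cK)[\Phi']|\le Cr^{-1+\eps}\cK[\Phi'].
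\end{equation}
We prove the first bound term by term.

\emph{Field energy.} Since $\cM$ is antisymmetric,
$\frac12\delta\|B\|^2=(B,K_1B)$, and
$$
 \tfrac12\delta^2\|B\|^2=(B,[\cM,K_1]B)+\|K_1B\|^2+(B,K_1^2B).
$$
The operators $E$ and $\nu$ are diagonalized simultaneously by the Fourier
transform in $a$, so we may treat them as functions. With $\Xi=K_2E+K_3\nu$, we
find $\frac12\delta\|E\|^2=(E,\Xi)$ and
$$
 \tfrac12\delta^2\|E\|^2=\|\Xi\|^2+
 \big(E,\ [\cM,K_2]E+K_2\Xi+(\cM K_3-K_3\,u\cdot\nabla)\nu\big).
$$
By Lemma~\ref{calc} and \eqref{kernel}, both second variations are bounded in
modulus by $Cr^{-4+\eps}\int w(|E|^2+|B|^2+n^2)$.

\emph{Spin term.} For $K$ as in Lemma~\ref{calc}~ii), we have
\begin{equation}\label{dot}
 \delta\big(KB(x_j)\big)=\dot KB(x_j),\qquad
 \dot K=(u\cdot\nabla)K-K\cM+KK_1,
\end{equation}
and $\dot K\in\cS^{p+2}$ is inner. Applying this twice to $K=\varphi$ gives
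$$
 \sum_j|\delta^2(\varphi B(x_j))|\le Cr^{-4+\eps}\int wn|B|
 \le Cr^{-4+\eps}\int w(n^2+|B|^2).
$$

\emph{Kinetic energy.} Lemma~\ref{comm} and \eqref{dot} give
$$
 \delta^2\pi_j^l=-\big((u\cdot\nabla)\partial_lu\big)(x_j)\cdot\pi_j
 -\partial_lu(x_j)\cdot\delta\pi_j+e_j(\dot K_4B)^l(x_j),
$$
with $\dot K_4\in\cS^5$. Let $G_j=r^{-1}(\omega*(w|B|))(x_j)$. By
\eqref{kernel}, at every point of the configuration space,
$$
 |(\delta^m\pi_j)\Phi'|\le Cr^{-2m+\eps}\,w(x_j)
 \big(|\pi_j\Phi'|+G_j|\Phi'|\big),\qquad m=1,2 .
$$
The Schwarz inequality and \eqref{good} imply
\begin{equation}\label{cubic}
 \sum_jw(x_j)G_j^2\le Cr^{-2}\int w^2n|B|^2\le C\int w|B|^2 .
\end{equation}
Since
$$
 (\delta^2\pi_j^2)[\Phi']=2\|(\delta\pi_j)\Phi'\|^2
 +2\,{\rm Re}\,\la\pi_j\Phi',(\delta^2\pi_j)\Phi'\ra,
$$
the sum over $j$ obeys the required bound.

\emph{Pair potentials.} The fields $u$ and $(u\cdot\nabla)u$ have Lipschitz
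constants $Cr^{-2}$ and $Cr^{-4}$, and they vanish outside a set on which
$w\ge c$. So \eqref{V} gives
$$
 |\delta^mv_{ij}(x_i-x_j)|\le Cr^{-2m}\big(w(x_i)+w(x_j)\big)\varpi(x_i-x_j),
 \qquad m=1,2 .
$$
This proves the first bound in \eqref{claim}.

For the second bound, the kinetic term of $\cK$ is controlled by the estimate
on $\delta\pi_j$, by \eqref{cubic}, and by $|\delta w(x_j)|\le Cr^{-2}w(x_j)$.
The pair term is treated like $v_{ij}$, and $X$ was treated above. For the
field terms, Lemma~\ref{comm} expresses $\delta B$ and $\delta E$ through
operators in $\cS^1$, and \eqref{kernel} applies.

By \eqref{claim} and Gr\"onwall's lemma, $\cK[\Phi_s]\le C\cK[\Phi]$ for
$|s|\le r^{1/2}$. Taylor's formula for $s\mapsto H_0[\Phi_s]$ then gives the
assertion for $H_0$. Only the particles in $\supp u$ are moved, and there are
at most $CX$ of them. So the contribution of $U$ is at most
$CR^{-4}\cK[\Phi]$.
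\end{proof}

We now show that the Gibbs state is almost invariant under the deformation. Let
$\rho_t=e^{-itJ}\rho\,e^{itJ}$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt
norm.

\begin{proposition}\label{inv}
For $|t|\le r^{1/2}$,
$$
 \|\sqrt{\rho_t}-\sqrt\rho\,\|_2\le C(1+|t|)R^{-1/10+\eps}\cE_x^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $\varsigma=r^{-4}\la\cK\ra=R^{-1/5}\cE_x$, so that
$\varsigma\ge cr^{-1/4}$. We may assume $\varsigma\le1/2$, since the left side
is at most two.

Choose a smooth function $\phi$ equal to $0$ on $[0,1]$ and to $\pi/2$ on
$[2,\infty)$. Put
$$
 \xi_1=\cos\phi(X/r^4),\quad \xi_2=\sin\phi(X/r^4),\quad
 p_i=\la\xi_i^2\ra,\quad \rho^i=\xi_i\rho\,\xi_i/p_i .
$$
Then $p_2\le r^{-4}\la X\ra\le\varsigma$. We have
$|\nabla_jX|\le C(\omega*(wn))(x_j)$. Hence $\sum_j|\nabla_jX|\le CX$, and
$|\nabla_jX|\le Cr^2$ on $\{X\le2r^4\}$ by \eqref{good}. It follows that
$\sum_j|\nabla_j\xi_i|^2\le Cr^{-2}$. The IMS localization formula gives
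$$
 \sum_ip_i\Tr H\rho^i\le\la H\ra+Cr^{-2},\qquad \Tr\cK\rho^1\le C\la\cK\ra .
$$

Let $S$ be the von Neumann entropy and $h$ the binary entropy function. The
channel $\rho\mapsto\sum_i\xi_i\rho\,\xi_i$ is unital, so it does not decrease
$S$. Together with the standard bound on the entropy of a mixture, this gives
$$
 S(\rho)\le\sum_ip_iS(\rho^i)+h(p_2).
$$
The relative entropy of a state $\rho'$ is
$$
 S(\rho'|\rho)=\beta\Tr H\rho'-S(\rho')+\log Z(\beta)\ge0 .
$$
We conclude that $p_1S(\rho^1|\rho)\le Cr^{-2}+h(\varsigma)\le Cr^\eps\varsigma$.

Proposition~\ref{energy} extends to $\xi_1\Phi$ for every $\Phi$ in the form
domain. This follows by approximation, using Lemma~\ref{apriori} and the lower
semicontinuity of $H$. We apply it to the eigenvectors of $\rho$. The states
$\rho^1_t=e^{-itJ}\rho^1e^{itJ}$ all have the same entropy, so
$$
 S(\rho_t^1|\rho)+S(\rho_{-t}^1|\rho)
 \le2S(\rho^1|\rho)+C(1+t^2)r^\eps\varsigma\le C(1+t^2)r^\eps\varsigma .
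$$
Both terms on the left are nonnegative. Now we use the inequality (see
\cite{CL})
$$
 S(\rho'|\rho)\ge-2\log\Tr\sqrt{\rho'}\sqrt\rho
 \ge\|\sqrt{\rho'}-\sqrt\rho\,\|_2^2 .
$$
By unitary invariance and the triangle inequality,
$$
 \|\sqrt{\rho_t}-\sqrt\rho\,\|_2\le\|\sqrt\rho-\sqrt{\rho^1}\|_2
 +\|\sqrt{\rho^1_t}-\sqrt\rho\,\|_2\le C(1+|t|)r^\eps\varsigma^{1/2}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{local}}\label{seclocal}

A particle outside $\supp u$ is not moved by $e^{itJ}$. By \eqref{J}, it
acquires the phase $e\theta_t(z)$, where
$$
 \theta_t(z)=\int_0^t\gamma_{\varphi\cT B(s)}(z)\dd s
$$
and $B(s)$ is the magnetic field along the flow of $Y$.

\begin{lemma}\label{phase}
Let $|t|\le r^{1/2}$. For every $a\in\cV$,
$$
 \sup_{D_x}\Big|\theta_t+\frac t3\,\hat\tau\cdot B_R(x)\Big|
 +\sup_{D_y}|\theta_t|\le C|t|R^{-1/10}\cB_x .
$$
\end{lemma}

\begin{proof}
The field evolves by $\dot B=(-\cM+K_1)B$, and this operator is in $\cS^1$. By
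\eqref{kernel}, \eqref{ball} and Gr\"onwall's lemma, $\cB_x$ grows by at most a
constant factor for $|s|\le r^{1/2}$, and $B_R(x)$ changes by at most
$Cr^{-1/2+\eps}\cB_x$. It is therefore enough to show that, up to an error
$CR^{-1/10}\cB_x$, the function $\gamma_{\varphi\cT B}$ equals
$-\frac13\hat\tau\cdot B_R(x)$ on $D_x$ and zero on $D_y$.

On $[-L,L]^3$, the gradient of the periodic Green function differs from that of
$1/4\pi|z|$ by $O(L^{-2})$, by scaling. Hence, for $z\in\Omega$,
\begin{equation}\label{green}
 \gamma_F(z)=\int_{z+[-L,L]^3}\frac{(z-z')\cdot F(z')}{4\pi|z-z'|^3}\dd z'
 +O\big(L^{-2}\|F\|_{L^1(\T)}\big).
\end{equation}
In particular $|\gamma_F|\le C(\|F\|_\infty+\|F\|)$ on $\Omega$.

We write $\varphi\cT B=F_0-K_4B$ with $F_0=u\times\varphi B$. By
\eqref{kernel}, the contribution of $K_4B$ is at most
$Cr^{-3+\eps}R^{3/2}\cB_x\le CR^{-1/2}\cB_x$. By \eqref{ball},
$\|F_0\|_{L^1}\le CR^2\cB_x$. Since $\sqrt3L\ge|x-y|\ge R^2$, the remainder in
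\eqref{green} for $F_0$ is at most $CR^{-2}\cB_x$. For $z\in D_y$ the integral
obeys the same bound. This proves the claim on $D_y$.

For $z\in D_x$, replacing $z$ by $x$ changes the integral by at most
$$
 CR^{-2}\int_{r<|\zeta|<R}|\zeta|^{-2}|\varphi B(x+\zeta)|\dd\zeta
 \le CR^{-1/2}\cB_x .
$$
At $z=x$ the integral equals
\begin{equation}\label{shell}
 -\frac1{4\pi R^2}\int\frac{\eta(|\zeta|)}{|\zeta|}\
 \varphi B(x+\zeta)\cdot\Big(\hat\tau-\frac{(\hat\tau\cdot\zeta)\zeta}{|\zeta|^2}
 \Big)\dd\zeta .
\end{equation}
Let $I(s)=\int_{|\zeta|<s}\hat\tau\cdot\varphi B(x+\zeta)\dd\zeta$. Since
$\dv\varphi B=0$, the divergence theorem shows that the scalar product in
\eqref{shell} has integral $I'(s)-I(s)/s$ over the sphere $|\zeta|=s$. Thus
\eqref{shell} is
$$
 -\frac1{4\pi R^2}\int\eta(s)\Big(\frac{I(s)}s\Big)'\dd s
 =\frac1{4\pi R^2}\int\eta'(s)\frac{I(s)}s\dd s .
$$
By \eqref{ball} and the Schwarz inequality,
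$$
 |I(s)|\le Cs^{3/2}R^{3/2}\cB_x,\qquad
 |I(s)-I(R)|\le C(R-s)^{1/2}R^{5/2}\cB_x\qquad(s\le R).
$$
So the interval $[r,2r]$ contributes at most $C(r/R)^{1/2}\cB_x$. Up to an
error of the same size, the interval $[R-r,R]$ contributes
$-I(R)/4\pi R^3=-\frac13\hat\tau\cdot B_R(x)$. As $(r/R)^{1/2}=R^{-1/10}$, the
lemma is proved.
\end{proof}

Let $\tau\ne0$ be given. We take $\hat\tau=\tau/|\tau|$ and
$t=3|\tau|/(\kappa e)$. By \eqref{yang}, the left side in Theorem~\ref{local}
is at most $2(\mu_x\mu_y)^{1/2}$. So we may assume $|t|\le r^{1/2}$.

Let $O=\Psi(g)^*\Psi(f)$. By \eqref{yang}, both $O^*O$ and $OO^*$ are bounded
by $(N_{D_x}+2)(N_{D_y}+2)$, and this operator commutes with $e^{itJ}$.
Therefore
\begin{equation}\label{one}
\begin{split}
 |\Tr O\rho_t-\la O\ra|
 &\le\|\sqrt{\rho_t}-\sqrt\rho\,\|_2
 \big(\|O\sqrt{\rho_t}\|_2+\|O^*\sqrt\rho\,\|_2\big)\\
 &\le C(1+|t|)R^{-1/10+\eps}(\cE_x\mu_x\mu_y)^{1/2},
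\end{split}
\end{equation}
by Proposition~\ref{inv}.

The operator $e^{itJ}$ is a product of two factors. One is the substitution
$a\mapsto a(t)$, which commutes with $O$. For fixed $a$, the other is a scalar
phase times a tensor product of one-particle unitaries. On functions supported
in $D_x\cup D_y$, the unitary of the selected species is multiplication by
$e^{ie\theta_t}$. Hence
$$
 e^{itJ}Oe^{-itJ}=\Psi(g_t)^*\Psi(f_t),\qquad
 f_t=f\,\exp\Big(ie\sum_{l=1}^\kappa\theta_t(z_l)\Big),
$$
with $g_t$ defined in the same way. By Lemma~\ref{phase}, for every $a$,
$$
 \|f_t-e^{-i\tau\cdot B_R(x)}f\|+\|g_t-g\|\le\Theta:=C|t|R^{-1/10}\cB_x .
$$
Recall that $\Psi$ is antilinear. Using \eqref{yang} and the Schwarz inequality
twice, we get
\begin{equation}\label{two}
\begin{split}
 \big|\Tr O\rho_t-\la\Psi(g)^*e^{i\tau\cdot B_R(x)}\Psi(f)\ra\big|
 &\le2\la\Theta N_{D_x}\ra^{1/2}\la\Theta N_{D_y}\ra^{1/2}\\
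 &\le C|t|R^{-1/10}(\cE_x\mu_x\mu_y)^{1/2}.
\end{split}
\end{equation}
Adding \eqref{one} and \eqref{two} proves Theorem~\ref{local}. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $\epsilon_0=b^{-1}R^{-1/11}$. Since $N_0(\ell)\le N$, we may assume
$\epsilon_0\le1$. Choose $W\in C_c^\infty(\R^3)$, supported in the ball of
radius $1/2$, with $0\le W\le1$ and $W(0)=1$. For $x\in\Omega_*$ we set
$W_x=W(B_R(x)/b)$ if $\dist(x,\partial\Omega)>R$, and $W_x=1$ otherwise.

We write $W$ as a Fourier integral and apply Theorem~\ref{local}. For
normalized $f,g$ supported in $D_x^\kappa$ and $D_y^\kappa$, this gives
\begin{equation}\label{Delta}
 |\la\Psi(g)^*(1-W_x)\Psi(f)\ra|\le(\mu_x\mu_y)^{1/2}\Delta_{xy},
\end{equation}
where $\Delta_{xy}=\min\{1,C\epsilon_0\cE_x^{1/2}\}$ if $|x-y|\ge R^2$. For the
other pairs, \eqref{Delta} holds with $\Delta_{xy}=1$ by \eqref{yang}.

Let $Q$ be one of the cubes of side $\ell$, and let $f$ be normalized and
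supported in $Q^\kappa$. We decompose $f=\sum_{x\in\Omega_*\cap Q}f_x$
according to the unit cell that contains the particle, or the centre of mass of
the pair. The $f_x$ are orthogonal, and $f_x$ is supported in $D_x^\kappa$. For
each $a$, the function $\tilde f=\sum_xW_xf_x$ has norm at most one. It is
supported in $(\Sigma\cap Q)^\kappa$, where $\Sigma$ is the union of the $D_x$
with $W_x\neq0$. By \eqref{yang}, \eqref{Delta} and the Schwarz inequality,
\begin{align*}
 \la\Psi(f)^*\Psi(f)\ra
 &=\la\Psi(f)^*\Psi(\tilde f)\ra
 +\sum_{x,y\in Q}\la\Psi(f_y)^*(1-W_x)\Psi(f_x)\ra\\
 &\le\tfrac12\la\Psi(f)^*\Psi(f)\ra+\tfrac12\la N_{\Sigma\cap Q}\ra
 +\Big(\sum_{x,y\in Q}\mu_x\mu_y\Delta_{xy}^2\Big)^{1/2}.
\end{align*}
Taking the supremum over $f$ and summing over $Q$, we obtain
\begin{equation}\label{final}
 N_0(\ell)\le\la N_\Sigma\ra
 +2\sum_Q\Big(\sum_{x,y\in Q}\mu_x\mu_y\Delta_{xy}^2\Big)^{1/2}.
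\end{equation}

We estimate the last sum with the Schwarz inequality and \eqref{sum}. Since
$\Delta_{xy}^2\le\Delta_{xy}$, the pairs with $|x-y|\ge R^2$ contribute at most
$$
 C\Big(\epsilon_0\sum_{x\in\Omega_*}\mu_x\cE_x^{1/2}\Big)^{1/2}
 \Big(\sum_{y\in\Omega_*}\mu_y\Big)^{1/2}\le C\epsilon_0^{1/2}L^3 .
$$
The other pairs contribute at most
$$
 C\sum_Q\Big(R^6\sum_{x\in Q}\mu_x^2\Big)^{1/2}\le CR^3\ell^{-3/2}L^3
 \le CR^{-3/2}L^3 .
$$

It remains to compare $N_\Sigma$ with $N_{R,b}$. For $z\in D_x$, the balls of
radius $R$ around $z$ and $x$ differ by a set of volume at most $CR^2$. So
\eqref{ball} gives $|B_R(z)-B_R(x)|\le CR^{-1/2}\cB_x$. Consider a particle in
$\Sigma$ that is not counted by $N_{R,b}$. It lies in some $D_x$ for which
either $\dist(x,\partial\Omega)\le R$ or $CR^{-1/2}\cB_x\ge b/2$. Therefore
\begin{align*}
 \la N_\Sigma\ra&\le\la N_{R,b}\ra+\sum_{\dist(x,\partial\Omega)\le R}\mu_x
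 +\frac{C}{bR^{1/2}}\sum_{x\in\Omega_*}\mu_x\cE_x^{1/2}\\
 &\le\la N_{R,b}\ra+C\big((R/L)^{1/2}+b^{-1}R^{-1/2}\big)L^3 .
\end{align*}
Since $L\ge R^3$ and $\epsilon_0\le1$, all the error terms are at most
$C\epsilon_0^{1/2}L^3$. Inserting them in \eqref{final} proves
Theorem~\ref{main}. \qed

\end{document}
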